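\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\w}{\wedge}

\begin{document}

\title[Stationary vacuum extensions of spacelike surfaces]{On the stationary vacuum extensions of spacelike surfaces near 4-dimensional Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
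The metric, the normal bundle and the mean curvature vector of a spacelike surface, which define the Dirac equation of its spinorial representation, are also its Bartnik data in general relativity. We study Bartnik's stationary extension problem near the data of an arbitrary closed connected surface in a spacelike slice of Minkowski space. A perturbation of size $\rho$ of these data has a linearized energy-momentum vector $P$, given by an explicit integral. We prove that if $P$ is timelike, with bounded velocity and with mass larger than a constant times $\rho^2$, then the perturbed data bound a stationary vacuum exterior, which is locally unique. Conversely, a nearly flat exterior exists only if $P$ is timelike or zero, up to an error of order $\rho^2$. There is no assumption on the shape, the genus or the mean curvature of the surface. The main step is a spinorial rigidity theorem for the linearized problem.
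\end{abstract}

\maketitle

\section*{Introduction}
Consider a Riemannian surface, a Lorentzian bundle of rank $2$ with a compatible connection, and a section $\vec H$ of this bundle. Extending the work of Friedrich \cite{Fr}, Bayard \cite{Bay} showed that, on a simply connected surface, these data come from a spacelike immersion in $\R^{1,3}$ exactly when the Dirac equation $D\psi=\vec H\cdot\psi$ has a normalized solution. Most perturbations of the data destroy this property, and one may ask which spacetime should then replace $\R^{1,3}$.

For closed surfaces an answer was proposed by Bartnik \cite{B1,B2}, in connection with his quasi-local mass: the data should be induced on the boundary of a unique asymptotically flat, \emph{stationary vacuum} exterior. The time-symmetric case concerns static metrics and, at flat space, surfaces of $\R^3$. There the problem is elliptic \cite{AK}. It was solved near the round sphere by Miao \cite{Mi1}, under a reflection symmetry, and by Anderson \cite{And}, and near convex surfaces and generic families of surfaces by An and Huang \cite{AH}. For stationary metrics, ellipticity was proved by An \cite{An}, who also considered the local problem at the round sphere (see Remark \ref{rem An}). Here we treat the stationary problem near an arbitrary closed connected surface in a spacelike slice of $\R^{1,3}$.

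We denote by $\eta=\langle.,.\rangle$ the Minkowski metric and by $\HH^3$ the set of future unit timelike vectors. Let $\Sigma$ be a graph $x_0=\tau(x_1,x_2,x_3)$, where $\tau$ is smooth, compactly supported, and $|\nabla\tau|<1$. Let $M\subset\Sigma$ be a smooth, closed, connected, embedded surface. It divides $\Sigma$ into a compact domain $\Omega$ and a closed exterior domain $N$. For $T\in\HH^3$ we set $U_T=N+\R T$. A tensor on $U_T$ is \emph{stationary} if it is invariant by the translations along $T$; its Cartesian components are then functions on $N$. We fix an integer $l\geq3$, $\beta\in(0,1)$ and $q\in(\frac12,1)$, and we denote by $\cS$ the space of stationary symmetric $2$-tensors with components in the weighted H\"older space $C^{l,\beta}_{-q}(N)$.

If $g$ is a Lorentzian metric close to $\eta$, let $n_0$ be the future unit normal of $N$, and $n_1$ the unit normal of $M$ in $N$ which points into $N$. The \emph{Bartnik data} of $g$ are
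$$\Pi(g)=(\gamma,h_0,h_1,\alpha),\qquad \gamma=g_{|TM},\quad h_j=g(\vec H,n_j),\quad\alpha=g(\nabla n_0,n_1)_{|TM},$$
where $\vec H$ is half the trace of the second fundamental form of $M$. They belong to the Banach space
$$\cB=C^{l,\beta}(S^2T^*M)\times C^{l-1,\beta}(M)^2\times C^{l-1,\beta}(T^*M).$$
A boost of the frame $(n_0,n_1)$ by an angle $\varphi\in C^{l,\beta}(M)$ changes $b=(\gamma,h_0,h_1,\alpha)$ into
$$b\cdot\varphi=(\gamma,\ h_0\cosh\varphi+h_1\sinh\varphi,\ h_0\sinh\varphi+h_1\cosh\varphi,\ \alpha+d\varphi).$$
A \emph{stationary vacuum extension} of $b\in\cB$ is a pair $(g,T)$, where $T\in\HH^3$ and $g\in\eta+\cS$ is a metric on $U_T$ such that
$$\Ric(g)=0\qquad\mbox{and}\qquad\Pi(g)\cdot\varphi=b\ \mbox{ for some }\varphi.$$
Two extensions $(g,T)$ and $(g',T')$ are \emph{isometric} if there is an isometry between them which fixes $M$ pointwise and sends the Killing field $T$ to $T'$.

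Set $b_0=\Pi(\eta)$, and let $B_j=\langle B,n_j\rangle$ be the components of the second fundamental form of $M$ in $\R^{1,3}$. The \emph{linearized energy-momentum} of $b'=(\gamma',h_0',h_1',\alpha')\in\cB$ is the vector
\begin{equation}\label{def P}
\cP(b')=\frac1{4\pi}\int_M\Big(\kappa_1n_0-\kappa_0n_1-\frac12\alpha'^{\,\sharp}\Big)dA,\qquad\kappa_j=h_j'+\frac14\langle\gamma',B_j\rangle .
\end{equation}
This is the first variation of the usual Hamiltonian surface term \cite{BY,HHo}. We can now state our main theorem.

\begin{thm}\label{th main}
For every compact set $\cK\subset\HH^3$ there are $\delta,C>0$ with the following properties. Let $b\in\cB$ be such that $\rho:=\|b-b_0\|<\delta$, and set $P=\cP(b-b_0)$.
\begin{enumerate}
\item If $P=mT_0$ with $T_0\in\cK$ and $|m|>C\rho^2$, then $b$ has a stationary vacuum extension $(g,T)$, with
$$\|g-\eta\|\leq C\rho\qquad\mbox{and}\qquad\dist(T,T_0)\leq C\rho^2/|m|.$$
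\item In that case, every stationary vacuum extension $(g',T')$ of $b$ with $T'\in\cK$ and $\|g'-\eta\|<\delta$ is isometric to $(g,T)$.
\item Conversely, if $b$ has a stationary vacuum extension $(g',T')$ with $T'\in\cK$ and $\|g'-\eta\|<\delta$, then $P$ is at Euclidean distance at most $C\rho^2$ from a line $\R T$, where $T\in\HH^3$ and $\dist(T,\cK)\leq1$.
\end{enumerate}
\end{thm}

The mean curvature vector of $M$ is allowed to vanish and to change its causal type. The first application shows that the hypothesis on $P$ holds for the boundary of a weakly gravitating body.

\begin{cor}\label{cor body}
Let $(g_t)$ be a smooth family of Lorentzian metrics near $\Omega$, with $g_0=\eta$ and with Einstein tensor $t\,\mathcal T+O(t^2)$. If the vector $\int_\Omega\mathcal T(n_0,\cdot)^\sharp\,dv$ is timelike, then $\Pi(g_t)$ has a stationary vacuum extension for all small $t\neq0$, unique in the sense of Theorem \ref{th main}. This applies in particular if $\mathcal T$ satisfies the dominant energy condition and $\mathcal T(n_0,\cdot)$ is timelike at one point of $\Omega$.
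\end{cor}

The second one shows that some hypothesis on $P$ is needed, whatever $M$ is.

\begin{cor}\label{cor obstruction}
Let $b'\in\cB$ be such that $\cP(b')$ is nonzero and not timelike; such $b'$ exist. Given $\cK$ and $\delta$ as above, for small $t\neq0$ the data $b_0+tb'$ have no stationary vacuum extension with $T\in\cK$ and $\|g-\eta\|<\delta$.
\end{cor}

The central difficulty is to compute the kernel of the linearized problem with no information on the geometry of $M$. We denote by $\Ric'(k)$ and $\Pi'(k,\varphi)$ the differentials of $\Ric(g)$ and of $\Pi(g)\cdot\varphi$ at $g=\eta$, $\varphi=0$.

\begin{thm}\label{th linear}
Let $T\in\HH^3$ and $k\in\cS$. If $\Ric'(k)=0$ on $U_T$ and $\Pi'(k,\varphi)=0$ for some $\varphi$, then $k=L_Y\eta$, where $Y$ is a stationary vector field, $Y=O(r^{1-q})$, and $Y$ coincides on $M$ with a Killing field of $\R^{1,3}$.
\end{thm}

The boundary condition in this theorem says that the Dirac equation of $M$ is unchanged to first order. This allows us to extend the variation of the spin connection by zero inside $\Omega$, and to apply Witten's identity \cite{Wi,Ne,PT} on the whole of $\Sigma$, in the spirit of the gluing arguments of \cite{ST,Mi2}.

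Our results are local. We do not prove that the extensions minimize the mass. We also do not decide existence when $P$ is of order $\rho^2$, or when its velocity tends to that of light as $\rho\to0$.

The paper is organized as follows. Section \ref{sec prelim} contains the spinorial formulas and the analytic facts that we use. Theorem \ref{th linear} is proved in Section \ref{sec linear}, except for an integral identity which is established in Section \ref{sec lemma}. In Section \ref{sec bvp} we study the boundary value problem in harmonic coordinates. Theorem \ref{th main} and its corollaries are obtained in Section \ref{sec proof}.

\section{Preliminaries}\label{sec prelim}
\subsection{Coframes and spin connections}
We identify $\R^{1,3}$ with the Hermitian $2\times2$ matrices by
$$X=\begin{pmatrix}x_0+x_1&x_2+ix_3\\x_2-ix_3&x_0-x_1\end{pmatrix},\qquad\langle X,X\rangle=-\det X,$$
so that $u\in SL_2(\C)$ acts by $X\mapsto uXu^*$. An orthonormal coframe of a metric $g$ is a Hermitian matrix $e$ of $1$-forms with $g=-\det e$. The spin connection is the unique $\mathfrak{sl}_2(\C)$-valued $1$-form $A$ such that
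$$de+A\w e-e\w A^*=0,$$
and a vector field with components $v$ has covariant derivative $dv+Av+vA^*$. For $\eta$ we use the coframe $\theta=dX$, whose connection is zero.

Let $k$ be a variation of $\eta$, let $\eps$ be a variation of $\theta$ which induces $k$, and let $\sigma$ be the corresponding variation of $A$. Then
\begin{equation}\label{torsion}
d\eps+\sigma\w\theta-\theta\w\sigma^*=0,\qquad\mbox{where}\quad\theta\w\sigma^*=-(\sigma\w\theta)^*.
\end{equation}
The other choices of $(\eps,\sigma)$ for the same $k$ are
\begin{equation}\label{gauge}
(\eps+\xi\theta+\theta\xi^*,\ \sigma-d\xi),
\end{equation}
where $\xi$ is a function with values in $\mathfrak{sl}_2(\C)$. The linearized curvature is $d\sigma$. The vector-valued $3$-form $i\,d\sigma\w\theta$ is a nonzero universal multiple of the Hodge dual of the linearized Einstein tensor; this is the classical identity underlying Witten's argument, see \cite{Ne,PR}. In particular
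\begin{equation}\label{vacuum}
\Ric'(k)=0\quad\Longleftrightarrow\quad d\sigma\w\theta=0 .
\end{equation}

\subsection{The Dirac equation and the Bartnik data}
We write $\omega_{|M}$ for the pull-back of a form $\omega$ to $M$. Let $(n_0,n_1,e_2,e_3)$ be a positive orthonormal frame of $g$, adapted to $M$ along an open subset of $M$. We orient $M$ by $dA=e^2\w e^3$, and we set
$$\zeta=(e^2+ie^3)_{|M},\qquad\omega_j=B_j(\cdot,e_2)+iB_j(\cdot,e_3),$$
where $B_0,B_1$ are here computed for $g$. Then $i\zeta\w\bar\zeta=2dA$ and $\omega_j\w\bar\zeta=h_j\,\zeta\w\bar\zeta$. Computing $\nabla n_0$ and $\nabla n_1$, we find in this frame
\begin{equation}\label{adapted}
e_{|M}=\begin{pmatrix}0&\zeta\\\bar\zeta&0\end{pmatrix},\qquad
A_{|M}=\begin{pmatrix}a&\frac12(\omega_1-\omega_0)\\-\frac12(\bar\omega_0+\bar\omega_1)&-a\end{pmatrix}.
\end{equation}
Here $2\,\mathrm{Re}\,a=\alpha$, while $\mathrm{Im}\,a$ is a constant multiple of the Levi-Civita form of $\gamma$, and is thus determined by $\zeta$. It follows that
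\begin{equation}\label{Ae}
(A\w e)_{|M}=\begin{pmatrix}\frac12(h_1-h_0)\,\zeta\w\bar\zeta&a\w\zeta\\-a\w\bar\zeta&\frac12(h_0+h_1)\,\zeta\w\bar\zeta\end{pmatrix}.
\end{equation}
For a row vector $\psi$, the equation $((d\psi-\psi A)\w e)_{|M}=0$ therefore involves only the Bartnik data. It is the Dirac equation of \cite{Bay}, written for half-spinors.

\begin{lem}\label{lem boundary}
Let $b'=\Pi'(k,\varphi)$.
\begin{enumerate}
\item For every choice of $\eps$ we have $\displaystyle\cP(b')=\frac i{4\pi}\int_M\sigma\w\theta$.
\item If $k\in\cS$ and $b'=0$, we may choose $\eps$ stationary, of class $C^{l,\beta}_{-q}$, and such that
\begin{equation}\label{bc}
\eps_{|M}=0\qquad\mbox{and}\qquad(\sigma\w\theta)_{|M}=0 .
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
Let $(n_0(t),n_1(t))$ be the normal frame of $\eta+tk$, boosted by $t\varphi$, and let $\gamma_t$ be the induced metric. At the points of $M$, consider the coframe of $\eta+tk$ which sends $n_j(t)$ to $n_j(0)$ and acts on $TM$ by $(\gamma_0^{-1}\gamma_t)^{1/2}$. Its variation is obtained from $\frac12k^\sharp$ by a transformation (\ref{gauge}), with $\xi\in C^{l,\beta}(M)$. We extend $\xi$ to a stationary function with compact support in $N$, and we use the resulting $\eps$.

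Locally on $M$, this family of coframes differs from a family of adapted coframes by a map $u$ into $SL_2(\C)$ which does not depend on $t$. Such a map acts on $\sigma\w\theta$ by $X\mapsto uXu^*$. We may therefore compute $\sigma$ by differentiating (\ref{adapted}). If $b'=0$, then $\zeta$, $a$, $h_0$ and $h_1$ are constant to first order, and (\ref{Ae}) gives (2).

In general the variation of $e_c$, $c=2,3$, is $-\frac12\gamma'(e_c,\cdot)^\sharp$, and $2h_j'=\tr B_j'-\langle\gamma',B_j\rangle$. Hence
$$\mathrm{Re}\,(i\,\omega_j'\w\bar\zeta)=\Big(\tr B_j'-\frac12\langle\gamma',B_j\rangle\Big)dA=2\kappa_j\,dA .$$
The Hermitian part of $i(\sigma\w\theta)_{|M}$ thus has diagonal entries $(\kappa_1-\kappa_0)dA$ and $(\kappa_0+\kappa_1)dA$. Its upper right entry is
$$\frac i2\,\alpha'\w\zeta=-\frac12\big(\alpha'(e_2)+i\alpha'(e_3)\big)dA .$$
So it is the integrand in (\ref{def P}). The anti-Hermitian part is exact by (\ref{torsion}). This gives (1) for our choice of $\eps$. A transformation (\ref{gauge}) only changes $\sigma\w\theta$ by an exact form.
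\end{proof}

\begin{rem}\label{rem onto}
The map $\cP:\cB\to\R^{1,3}$ is onto: by (\ref{def P}), a vector orthogonal to its image is orthogonal to $n_0$, to $n_1$ and to $TM$. We also note that $\vec H\not\equiv0$ for $\eta$, since $\Delta_\gamma X=2\vec H$ and $M$ is closed.
\end{rem}

\subsection{The Laplacian on the exterior domain}\label{ss analysis}
The projection along $T$ is a diffeomorphism from $\Sigma$ to $T^\perp\simeq\R^3$, which is affine outside a compact set. On stationary functions the wave operator of $\eta$ is the Euclidean Laplacian $\Delta$ of $T^\perp$. We denote by $r$ the Euclidean radius. A function is in $C^{j,\beta}_s$ if its derivatives of order $i\leq j$ are $O(r^{s-i})$, with the corresponding H\"older bound. We use the following standard facts; see \cite{CC,LM,B0}. For $j\geq2$ and $s\notin\mathbb Z$, the operator
$$u\mapsto(\Delta u,u_{|M}),\qquad C^{j,\beta}_s(N)\to C^{j-2,\beta}_{s-2}(N)\times C^{j,\beta}(M)$$
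is Fredholm. It is injective if $s<0$, bijective if $-1<s<0$, and onto with a kernel of dimension one if $0<s<1$. If $u\in C^{j,\beta}_{-q}$ and $\Delta u\in C^{j-2,\beta}_{-2-2q}$, then $u-c/r$ is of class $C^{j,\beta}_{-2q}$ near infinity, for some constant $c$.

Since stationary tensors are identified with functions on $N$, our Banach spaces do not depend on $T$, and our operators depend smoothly on $T$.

\section{Spinor fields and the linearized equations}\label{sec linear}
In this section and in the next one, $T$ is fixed and the Lorentz coordinates are chosen so that $T$ is the matrix $\Id$. We write $\iota$ for the interior product by $T$. Thus $\iota\theta=\Id$, and $\iota d=-d\iota$ on stationary forms. We take $\eps$ stationary and we set $s=\iota\sigma$.

\begin{prop}\label{prop momentum}
If $k\in\cS$ and $\Ric'(k)=0$, then $\cP(\Pi'(k,\varphi))\in\R T$ for every $\varphi$.
\end{prop}
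\begin{proof}
Applying $\iota$ to $d\sigma\w\theta=0$ we get $d\sigma=ds\w\theta$. So $\sigma-s\theta$ is closed and, since $\theta$ is exact,
$$\int_M\sigma\w\theta=\int_Ms\,\theta\w\theta,\qquad ds\w\theta\w\theta=0 .$$
Write $\theta=\Id\,dx_0+\sum E_j\,dx_j$ and $s=\sum s_jE_j$, where $E_1,E_2,E_3$ are the Pauli matrices up to order and sign. The form $\theta\w\theta$ is a nonzero multiple of $\sum E_j*dx_j$, where $*$ is the Hodge operator of $\R^3$. The trace-free part of $s\,\theta\w\theta$ is therefore a nonzero multiple of $\sum E_j\,s^\flat\w dx_j$, where $s^\flat=\sum s_j\,dx_j$. This trace-free part is closed, so $ds^\flat=0$. It is then exact, and its integral over $M$ vanishes. We conclude with Lemma \ref{lem boundary}.
\end{proof}

We turn to Theorem \ref{th linear}. We need the following identity, whose proof is postponed to Section \ref{sec lemma}.

\begin{lem}\label{lem energy}
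Let $\eps\in C^{l,\beta}_{-q}$ be stationary. If $d\sigma\w\theta=0$ and if (\ref{bc}) holds, then
$$\int_N\tr(\sigma\w\theta\w\sigma^*)=0 .$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{th linear}]
We choose $\eps$ as in Lemma \ref{lem boundary} (2). On the space of square integrable $1$-forms on $\Sigma$ with values in the complex $2\times2$ matrices, we consider the bounded Hermitian form
$$Q(\Theta,\Theta')=i\int_\Sigma\tr(\Theta\w\theta\w\Theta'^*).$$
Let $\mathcal Z$ be the closure in $L^2$ of the forms $d\xi$, with $\xi$ smooth and compactly supported. By the Sobolev inequality, its elements are differentials of functions of class $L^6$. Let $\sigma_0$ be equal to $\sigma_{|N}$ on $N$ and to zero on $\Omega$.

\smallskip\noindent\textit{Step 1: $Q$ vanishes on $\mathcal Z+\C\sigma_0$.} It vanishes on $\mathcal Z$ by Stokes' formula. The form $\theta\w\sigma^*$ is closed and its pull-back to $M$ is zero, so Stokes' formula on $N$ gives $Q(d\xi,\sigma_0)=0$. Finally $Q(\sigma_0,\sigma_0)=0$ by Lemma \ref{lem energy}.

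\smallskip\noindent\textit{Step 2: $\sigma_0$ belongs to $\mathcal Z$.} Let $n$ be the future unit normal of $\Sigma$, a positive Hermitian matrix of determinant one, and let $(f_1,f_2,f_3)$ be an orthonormal frame of $\Sigma$. We set
$$c\,\Theta=\sum_j\Theta(f_j)\,\theta(f_j),\qquad|\Theta|^2=\sum_j\tr\big(\Theta(f_j)\,n\,\Theta(f_j)^*\big),$$
and $|\chi|^2=\tr(\chi n^{-1}\chi^*)$ for a matrix $\chi$. These norms are uniformly equivalent to the usual ones. Write $n=uu^*$ with $u\in SL_2(\C)$. Then $\theta(f_j)=uE_j'u^*$, where the $E_j'$ satisfy the Pauli relations, and $|c\,\Theta|$ is the usual norm of $\sum\Theta(f_j)uE_j'$. Expanding its square we obtain Witten's identity
\begin{equation}\label{witten}
i\tr(\Theta\w\theta\w\Theta^*)=\pm\big(|\Theta|^2-|c\,\Theta|^2\big)dv,
\end{equation}
where the sign depends only on the orientation. Since $cc^*=3$, the Hermitian form $|\Theta|^2-|c\,\Theta|^2$ has eigenvalues $1$ and $-2$. In particular it is nondegenerate at every point.

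As $Q$ vanishes on $\mathcal Z$, the map $c:\mathcal Z\to L^2$ is isometric. The same holds on each of the graphs of $\lambda\tau$, $0\leq\lambda\leq1$, which join a hyperplane to $\Sigma$. On the hyperplane $c$ is onto, by the Fourier transform. By the method of continuity, it is onto on $\Sigma$. There is thus $z\in\mathcal Z$ with $c(\sigma_0-z)=0$. Step 1 and (\ref{witten}) now give $\sigma_0=z$.

\smallskip\noindent\textit{Step 3: integration.} We have $\sigma_0=d\xi$ with $\xi\in L^6(\Sigma)$. The function $\xi$ is trace-free and continuous, it is equal to a constant $\xi_\Omega$ on $\Omega$, and it is $O(r^{-q})$ on $N$. We extend $\xi_{|N}$ to a stationary function on $U_T$.

Let $t$ be the function on $U_T$ which vanishes on $N$ and satisfies $dt(T)=1$. Then $\sigma=d\xi+s\,dt$, and $d\sigma\w\theta=0$ becomes $(ds\w\theta)_{|N}=0$. The nondegeneracy of (\ref{witten}) gives $ds=0$, and $s=0$ since $s$ decays. So $\sigma=d\xi$ on $U_T$.

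By (\ref{torsion}) and (\ref{gauge}), the stationary form $\omega=\eps+\xi\theta+\theta\xi^*$ is closed. The function $\iota\omega$ is then constant, and it is zero since it decays. Moreover
$$\omega_{|M}=d(\xi_\Omega X+X\xi_\Omega^*)_{|M}$$
is exact. The restriction $H^1(N;\R)\to H^1(M;\R)$ is injective, by the Mayer--Vietoris sequence of $\Sigma=\Omega\cup N$. Hence $\omega=dY$, with $Y$ stationary and $Y=O(r^{1-q})$. As $\omega$ induces $k$, we have $k=L_Y\eta$. On $M$, $Y$ differs by a constant from the Killing field $\xi_\Omega X+X\xi_\Omega^*$.
\end{proof}

\section{Proof of Lemma \ref{lem energy}}\label{sec lemma}
The lemma is a version, with the Bartnik boundary condition, of the fact that a stationary perturbation has zero canonical energy \cite{HW}. We give a direct computation.

All the $3$-forms integrated below are $O(r^{-2-2q})$, and their primitives are $O(r^{-1-2q})$. Since $q>\frac12$, the integrals converge and Stokes' formula on $N$ has no term at infinity. By (\ref{torsion}) and $\eps_{|M}=0$,
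\begin{equation}\label{e0}
\int_N\tr(\sigma\w\theta\w\sigma^*)=\int_N\tr(d\sigma\w\eps)+\int_N\tr(\sigma\w\sigma\w\theta).
\end{equation}
We show that the last two integrals are opposite.

Let $\widetilde X=(\tr X)\Id-X$ be the adjugate of a matrix. This operation reverses products, and $\widetilde\sigma=-\sigma$. The hypotheses and (\ref{torsion}) thus give
\begin{equation}\label{adj}
\widetilde\theta\w d\sigma=0,\qquad(\widetilde\theta\w\sigma)_{|M}=0,\qquad d\widetilde\eps+\widetilde\theta\w\sigma-\sigma^*\w\widetilde\theta=0 .
\end{equation}
We set $S=\theta\w\widetilde\theta$, $S'=\eps\w\widetilde\theta+\theta\w\widetilde\eps$ and $\nu=\iota\eps$. Then $S'_{|M}=0$, and
\begin{gather}
dS'=S\w\sigma-\sigma\w S,\qquad\tr(d\sigma\w S')=0,\label{e1}\\
\iota S=\widetilde\theta-\theta,\qquad\iota S'=\nu\widetilde\theta-\eps+\widetilde\eps-\theta\widetilde\nu .\label{e2}
\end{gather}
From (\ref{e1}) we obtain the identity of $4$-forms
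$$d\tr(\sigma\w S')=2\tr(\sigma\w\sigma\w S).$$
We apply $\iota$ to it. The $2$-form $\iota\tr(\sigma\w S')=\tr(sS')-\tr(\sigma\w\iota S')$ has zero pull-back to $M$, by (\ref{bc}), (\ref{adj}) and (\ref{e2}). Therefore $\int_N\iota\tr(\sigma\w\sigma\w S)=0$. On the other hand, since $\tr(\sigma\w\sigma)=0$,
\begin{align*}
\iota\tr(\sigma\w\sigma\w S)&=\tr\big(s(\sigma\w S-S\w\sigma)\big)+\tr\big(\sigma\w\sigma\w(\widetilde\theta-\theta)\big)\\
&=-\tr(s\,dS')-2\tr(\sigma\w\sigma\w\theta).
\end{align*}
Integrating by parts, with $S'_{|M}=0$, we get
\begin{equation}\label{e3}
2\int_N\tr(\sigma\w\sigma\w\theta)=\int_N\tr(ds\w S').
\end{equation}
We finally apply $\iota$ to the second identity in (\ref{e1}). The terms which contain $\nu$ vanish because $d\sigma\w\theta=\widetilde\theta\w d\sigma=0$, and there remains
$$\tr(ds\w S')=\tr\big(d\sigma\w(\widetilde\eps-\eps)\big)=-2\tr(d\sigma\w\eps).$$
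Together with (\ref{e3}), this shows that (\ref{e0}) is zero.\qed

\section{The boundary value problem in harmonic coordinates}\label{sec bvp}
For $g\in\eta+\cS$ close to $\eta$, with Christoffel symbols $\Gamma$ in Cartesian coordinates, we set as usual
$$W(g)^\mu=g^{\lambda\nu}\Gamma^\mu_{\lambda\nu}=-\Box_gx_\mu,\qquad F(g)=\Ric(g)-\frac12L_{W(g)}g .$$
Then $F(g)=-\frac12g^{\lambda\nu}\partial_\lambda\partial_\nu g$ up to terms which are quadratic in $\partial g$. The differentials at $\eta$ are $F'(k)=-\frac12\Delta k$ and $W'(k)=(\operatorname{div}k-\frac12d\tr k)^\sharp$. We consider
$$L(k,\varphi)=\big(F'(k),\ W'(k)_{|M},\ \Pi'(k,\varphi)\big),$$
which maps $\mathcal X=\cS\times C^{l,\beta}(M)$ to
$$\mathcal Y=C^{l-2,\beta}_{-q-2}(N;S^2\R^{1,3})\times C^{l-1,\beta}(M;\R^{1,3})\times\cB .$$

\subsection{The index}
Ellipticity of the Bartnik conditions is due to An \cite{An}. Our gauge is different, since the boost angle is one of the unknowns, so we give a proof.

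\begin{prop}\label{prop index}
The operator $L$ is Fredholm, of index zero.
\end{prop}
\begin{proof}
The Dirichlet problem for $\Delta$ is uniquely solvable in $\cS$. It is therefore enough to study the operator which sends $(k_{|M},\varphi)$ to the last two components of $L(k,\varphi)$, where $k$ is harmonic and $k_{|M}$ stands for the boundary values of all its components. We apply to the component $\gamma'$ an invertible operator with principal symbol $|\xi|$. We then have a classical pseudodifferential operator of order one on $M$, between two bundles which are both isomorphic to $S^2TM\oplus TM\oplus TM\oplus\R^4$. If it is elliptic, it is Fredholm on H\"older spaces, and its index depends only on the homotopy class of its symbol \cite{Ta}.

We identify vectors and covectors. The symbol at $\xi\in T_xM\setminus\{0\}$ is obtained by applying the principal parts to $(\hat ke^{i\langle z,X\rangle},\hat\varphi e^{i\langle\xi,X\rangle})$. Here $z=\xi+z^\perp$, and $z^\perp$ is the complex normal vector determined by $\langle z,T\rangle=\langle z,z\rangle=0$ and by decay towards $N$. In particular $\langle z^\perp,z^\perp\rangle=-|\xi|^2\neq0$. Let $v\in T_xM$ be a unit vector orthogonal to $\xi$. If $(\hat k,\hat\varphi)$ is in the kernel of the symbol, the components $\gamma'$, $h_j'$, $\alpha'(v)$ and $W'$ give in turn
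\begin{gather*}
\hat k_{|TM\times TM}=0,\qquad\hat k(\xi,n_0)=\hat k(\xi,n_1)=0,\\
\langle z,n_0\rangle\,\hat k(v,n_1)=\langle z,n_1\rangle\,\hat k(v,n_0),\qquad\hat k(z,\cdot)=\tfrac12(\tr\hat k)\,z .
\end{gather*}
By the first line, $\hat k(\xi,\cdot)=0$. Pairing the last equation with $\xi$ we get $\tr\hat k=0$, and then $\hat k(z^\perp,\cdot)=0$. By the third equation $\hat k(v,\cdot)$ is a multiple of $z^\perp$; it is also orthogonal to $z^\perp$, so it is zero. Thus $\hat k$ is a trace-free form on the normal plane with a non-null vector in its kernel, and $\hat k=0$. The component $\alpha'(\xi)$ now gives $\hat\varphi=0$. This proves ellipticity.

The argument is valid for any timelike vector $T$. We may thus deform $T$ to $n_0(x)$ along a segment, at each point $x$, through elliptic symbols. At the end $z^\perp=\pm i|\xi|n_1$. The symbol, written in adapted frames, is then independent of $x$ and equivariant under $SO(2)$. Such symbols are parametrized by their value at one unit vector, that is, by the connected group $GL_{11}(\C)$. One of them is $|\xi|$ times an isomorphism of bundles, and has index zero.
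\end{proof}

\subsection{The kernel}
Let $\gp$ be the Lie algebra, of dimension $10$, of the Killing fields of $\R^{1,3}$. For $K\in\gp$, let $Y_K$ be the stationary harmonic vector field which is equal to $K$ on $M$ and tends to zero at infinity. We set
$$Z_K=K-Y_K,\qquad k_K=L_{Y_K}\eta=-L_{Z_K}\eta .$$

\begin{prop}\label{prop kernel}
The map $(k,\varphi)\mapsto k$ is an isomorphism from $\ker L$ to $\{k_K:K\in\gp\}$, and this space has dimension $10$.
\end{prop}
\begin{proof}
The map is injective, since $\Pi'(0,\varphi)=(0,\varphi h_1,\varphi h_0,d\varphi)$ and $\vec H\not\equiv0$.

Suppose that $L(k,\varphi)=0$. Then $W'(k)$ is harmonic, decays and vanishes on $M$. So $W'(k)=0$ and $\Ric'(k)=0$. By Theorem \ref{th linear}, $k=L_Y\eta$, and $\Delta Y=W'(k)=0$. As $Y=O(r^{1-q})$, it tends to a constant at infinity. Subtracting this constant we get $k=k_K$ for some $K$.

Conversely, $\Delta k_K=0$ and $W'(k_K)=0$. The field $Z_K$ vanishes on $M$. The flow of a smooth extension of it thus fixes $M$ pointwise, and changes the Bartnik data only by a boost of the normal frame. So $L(k_K,\varphi)=0$ for some $\varphi$.

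Finally, if $k_K=0$ then $Y_K$ is a decaying Killing field, hence zero, and $K$ vanishes on $M$. The zero set of a nonzero Killing field is empty or an affine subspace of dimension at most two, so $K=0$.
\end{proof}

We fix a smooth function $\chi\geq0$, $\chi\not\equiv0$, with compact support in the interior of $N$, and we define $\ell_T:\cS\to\gp^*$ by
$$\ell_T(k)(K)=\int_N\chi\;k\cdot k_K\,dv .$$
Here and below the dot is the Euclidean product of Cartesian components. The tensors $k_K$ are harmonic and $N$ is connected, so $K\mapsto\ell_T(k_K)$ is an isomorphism.

\subsection{Recovering the Einstein equation}
The cokernel of $L$ has dimension $10$. Seven of these dimensions come from the gauge, and we now show that they do not obstruct the nonlinear problem.

Let $\gp_T\subset\gp$ be spanned by the translations and by the rotations which fix $T$. For $K\in\gp_T$, the field $Z_K$ is stationary, harmonic, and zero on $M$. We denote by $\partial_{\mathbf n}$ the Euclidean normal derivative along $M$ in $T^\perp$, and we set
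$$V_T=\{\partial_{\mathbf n}Z_K:K\in\gp_T\}.$$
If $\partial_{\mathbf n}Z_K=0$, then $Z_K=0$ by unique continuation, so $K$ decays and $K=0$. Thus $\dim V_T=7$.

\begin{lem}\label{lem W}
If $\|g-\eta\|$ is small enough, locally uniformly in $T$, and if $F(g)=0$ and $W(g)_{|M}\in V_T$, then $W(g)=0$ and $\Ric(g)=0$. Similarly, if $k\in\cS$, $\Delta k=0$ and $W'(k)_{|M}\in V_T$, then $W'(k)=0$ and $\Ric'(k)=0$.
\end{lem}
\begin{proof}
We use coordinates in which $T=\partial_0$. Set $W=W(g)\in C^{2,\beta}_{-1-q}$ and $w=W_{|M}=\partial_{\mathbf n}Z_K$. The Bianchi identity gives $\Box_gW+\Ric(g)(W)=0$, whence
$$\|\Delta W\|_{C^{0,\beta}_{-3-2q}}\leq C\|g-\eta\|\,\|W\|_{C^{2,\beta}_{-1-q}} .$$
The Dirichlet problem is injective, with closed range, for the weight $-1-q$. If $\|g-\eta\|$ is small, it follows that $\|W\|_{C^{2,\beta}_{-1-q}}\leq C|w|$, where $|w|$ is the $L^2$ norm on the finite-dimensional space $V_T$.

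We apply Green's formula to $W$ and $Z_K$, and we claim that there is no term at infinity. Since $F(g)=0$, we have $\Delta(g-\eta)\in C^{l-2,\beta}_{-2-2q}$. So $g-\eta-\hat k/r$ is of class $C^{l,\beta}_{-2q}$ near infinity, for a constant tensor $\hat k$. Therefore
$$W=W'(\hat k/r)+O(r^{-1-2q}),$$
and this expansion may be differentiated. In the flux $\int_{r=R}(Z_K\cdot\partial_rW-W\cdot\partial_rZ_K)$, the remainder contributes $O(R^{1-2q})$, and the bounded part of $Z_K$ contributes $O(R^{-1})$. It remains to pair $W'(\hat k/r)$ with the rotational part $x\mapsto Jx$ of $K$, where $J$ is skew-symmetric. The spatial part of $W'(\hat k/r)$ is of the form $Gx/r^3$ with $G$ symmetric, and $Jx\cdot Gx$ has mean zero on spheres. The claim follows.

As $Z_K$ vanishes on $M$ and $|Z_K|\leq C|w|(1+r)$, Green's formula gives
$$|w|^2=\Big|\int_NZ_K\cdot\Delta W\Big|\leq C\|g-\eta\|\,|w|^2 .$$
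The integral converges because $q>\frac12$. Hence $w=0$, and $W=0$. The linear statement is proved in the same way, with $\Delta W'(k)=0$.
\end{proof}

\section{Existence and uniqueness of the extensions}\label{sec proof}
Let $\cK_1$ be the closed $1$-neighborhood of $\cK$ in $\HH^3$. For $P\in\R^{1,3}$ and $T\in\HH^3$, we denote by $P^\perp=P+\langle P,T\rangle T$ the component of $P$ in $T^\perp=T_T\HH^3$. We say that $(g,T)$ is \emph{normalized} if
$$W(g)=0\qquad\mbox{and}\qquad\ell_T(g-\eta)=0 .$$
The three remaining obstructions will be removed by the choice of $T$. A time direction is selected by the energy-momentum in a similar way in the optimal embedding problem of Chen, Wang and Yau \cite{CWY}.

\subsection{Reduction to a vector field on $\HH^3$}
\begin{prop}\label{prop reduction}
There are $\delta_1,C_1>0$ and smooth maps $g(b,T)\in\eta+\cS$ and $p(b,T)\in T^\perp$, defined for $\rho=\|b-b_0\|<\delta_1$ and for $T$ near $\cK_1$, with the following properties for $T\in\cK_1$.
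\begin{enumerate}
\item We have $\|g(b,T)-\eta\|\leq C_1\rho$, and the vector field $T\mapsto p(b,T)+\cP(b-b_0)^\perp$ has $C^1$ norm at most $C_1\rho^2$ on $\cK_1$.
\item If $p(b,T)=0$, then $(g(b,T),T)$ is a stationary vacuum extension of $b$.
\item If $(g,T)$ is a normalized stationary vacuum extension of $b$ with $\|g-\eta\|<\delta_1$, then $p(b,T)=0$ and $g=g(b,T)$.
\end{enumerate}
\end{prop}
\begin{proof}
By Remark \ref{rem onto}, $\cP$ has a linear right inverse $R:\R^{1,3}\to\cB$. For $w\in V_T$ and $p\in T^\perp$ we set
$$G_T(g,\varphi,w,p)=\big(F(g),\ W(g)_{|M}-w,\ \Pi(g)\cdot\varphi-Rp\big)\ \in\ \mathcal Y .$$
By Proposition \ref{prop index}, the differential of $G_T$ at $(\eta,0,0,0)$ is Fredholm of index $7+3=10$. Let $(k,\varphi,w,p)$ be in its kernel. By Lemma \ref{lem W}, $w=0$ and $\Ric'(k)=0$. By Proposition \ref{prop momentum}, $p=\cP(\Pi'(k,\varphi))$ belongs to $\R T$, so $p=0$. The kernel is thus $\ker L$, which has dimension $10$, and the differential is onto. Adding the component $\ell_T(g-\eta)$, we obtain a map whose differential is invertible.

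The spaces $V_T$ and $T^\perp$ form smooth vector bundles over $\HH^3$. We apply the inverse function theorem with the parameter $T$, which varies in a compact neighborhood of $\cK_1$. For $\rho$ small, the system
\begin{equation}\label{system}
G_T(g,\varphi,w,p)=(0,0,b),\qquad\ell_T(g-\eta)=0
\end{equation}
has exactly one solution in a ball of fixed radius about $(\eta,0,0,0)$, and this solution is smooth in $(b,T)$. This defines $g(b,T)$ and $p(b,T)$. By Lemma \ref{lem W} the metric $g(b,T)$ is Ricci flat, which proves (2).

We have $g(b_0,T)=\eta$ and $p(b_0,T)=0$ for all $T$. Let $(k,\varphi',p')$ be the derivative of $(g,\varphi,p)$ at $b_0$ in a direction $b'$. Then $\Ric'(k)=0$ and $\Pi'(k,\varphi')=b'+Rp'$. By Proposition \ref{prop momentum}, $\cP(b')+p'\in\R T$, that is, $p'=-\cP(b')^\perp$. Taylor's formula in $b$, applied to $p$ and to its derivative in $T$, gives (1).

In the situation of (3), let $\varphi$ be such that $\Pi(g)\cdot\varphi=b$. Then $(g,\varphi,0,0)$ solves (\ref{system}), and we only have to check that $\varphi$ is small. Both $\Pi(g)$ and $b$ are close to $b_0$, so $d\varphi$ is small in $C^{l-1,\beta}$. The boost multiplies $h_0\pm h_1$ by $e^{\pm\varphi}$. Hence $\varphi$ is also small at a fixed point where the mean curvature vector of $M$ in $\R^{1,3}$ is not zero. As $M$ is connected, (3) follows for $\delta_1$ small enough.
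\end{proof}

\subsection{Normalization of an extension}
\begin{lem}\label{lem normal}
There are $\delta_2,C_2>0$ such that every stationary vacuum extension $(g,T)$ with $T\in\cK$ and $\|g-\eta\|<\delta_2$ is isometric to a normalized extension $(\bar g,\bar T)$ of the same data, with $\bar T\in\cK_1$ and $\|\bar g-\eta\|\leq C_2\|g-\eta\|$.
\end{lem}
\begin{proof}
We consider the maps $\Phi=\Lambda+u:U_T\to\R^{1,3}$, where $\Lambda$ is a linear Lorentz transformation close to the identity and $u\in C^{l+1,\beta}_{1-q}$ is stationary, such that
$$\Box_g\Phi=0\qquad\mbox{and}\qquad\Phi(x)=x\ \mbox{ for }x\in M .$$
These conditions read $\Box_gu=\Lambda W(g)$ and $u_{|M}=(\Id-\Lambda)_{|M}$. For the weight $1-q$, the scalar Dirichlet problem for $\Delta$ is onto with a kernel of dimension one. The same is true of $\Box_g$ on stationary functions when $\|g-\eta\|$ is small. The maps $\Phi$ thus form a family with $6+4$ parameters, which depends smoothly on $(g,T)$. For $g=\eta$ it contains the identity, and its tangent space there is $\{Z_K:K\in\gp\}$. We only consider parameters close to those of the identity.

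Set $\bar T=\Lambda T$. Then $\Phi(x+tT)=\Phi(x)+t\bar T$, and $\Phi$ induces a map from $N$ to $\R^{1,3}/\R\bar T\simeq\Sigma$. This map is the identity on $M$, and its differential is uniformly close to the identity. Extended by the identity on $\Omega$, it is a Lipschitz-small perturbation of the identity of $\Sigma\simeq\R^3$. It is therefore a diffeomorphism of $N$, and $\Phi$ is a diffeomorphism from $U_T$ to $U_{\bar T}$.

Let $\bar g=\Phi_*g$. Since $\Lambda^*\eta=\eta$ and $du\in C^{l,\beta}_{-q}$, we have $\bar g\in\eta+\cS$. The norm $\|\bar g-\eta\|$ is at most a constant times the sum of $\|g-\eta\|$ and of the size of the parameters. Moreover $W(\bar g)=0$ because $\Phi$ is harmonic, and $(\bar g,\bar T)$ extends the same data because $\Phi$ fixes $M$.

It remains to solve $\ell_{\bar T}(\bar g-\eta)=0$. The left-hand side is a $C^1$ function of $g$, of $T$ and of the ten parameters, since it only involves the values of $\bar g$ on a compact set. It vanishes for $g=\eta$ and $\Phi=\Id$. At that point, its derivative in the direction $Z_K$ is $\ell_T(-L_{Z_K}\eta)=\ell_T(k_K)$, which is invertible in $K$. The implicit function theorem gives a solution whose parameters are $O(\|g-\eta\|)$, uniformly for $T\in\cK$.
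\end{proof}

\subsection{End of the proofs}
\begin{proof}[Proof of Theorem \ref{th main}]
We take $\delta<\min(\delta_1,\delta_2,\delta_1/C_2)$. Let $(g',T')$ be an extension of $b$ with $T'\in\cK$ and $\|g'-\eta\|<\delta$. By Lemma \ref{lem normal} and Proposition \ref{prop reduction} (3), it is isometric to $(g(b,T),T)$ for some zero $T\in\cK_1$ of $p(b,\cdot)$. At such a zero, $|P^\perp|\leq C_1\rho^2$. This proves (3).

For (1) and (2), it is now enough to show that $p(b,\cdot)$ has exactly one zero in $\cK_1$ when $P=mT_0$ and $|m|>C\rho^2$, and to locate it. Consider the vector field $v(T)=T_0+\langle T_0,T\rangle T$ on $\HH^3$. Its norm is $\sinh\dist(T,T_0)$, and its derivative at $T_0$ is $-\Id$. By Proposition \ref{prop reduction} (1),
$$\Big\|\frac1m\,p(b,\cdot)+v\Big\|_{C^1(\cK_1)}\leq\frac{C_1\rho^2}{|m|}\leq\frac{C_1}C .$$
All the zeros in $\cK_1$ are therefore at distance at most $C_1\rho^2/|m|$ from $T_0$. If $C$ is large, the inverse function theorem gives exactly one zero in a small ball of fixed radius about $T_0$, and there is no other.
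\end{proof}

\begin{proof}[Proof of Corollary \ref{cor body}]
Let $k$ be the derivative of $g_t$ at $t=0$, and let $b'=\Pi'(k,0)$. By Lemma \ref{lem boundary} and Stokes' formula, $\cP(b')$ is a nonzero multiple of $i\int_\Omega d\sigma\w\theta$, and thus of $\int_\Omega\mathcal T(n_0,\cdot)^\sharp dv$. So it is timelike. For $b=\Pi(g_t)$ we have $\rho=O(t)$ and $P=t\cP(b')+O(t^2)$, and Theorem \ref{th main} applies for small $t\neq0$. Under the dominant energy condition, the vectors $\mathcal T(n_0,\cdot)^\sharp$ lie in one half of the causal cone. Their integral is timelike as soon as one of them is.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor obstruction}]
Such $b'$ exist by Remark \ref{rem onto}. The vector $t\cP(b')$ is at distance at least $c|t|$ from the lines $\R T$, $T\in\cK_1$, for some $c>0$. For small $t\neq0$ this is incompatible with Theorem \ref{th main} (3).
\end{proof}

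\begin{rem}\label{rem An}
Let $M$ be the unit sphere of $\{x_0=0\}$, and $b'=(0,0,0,dx_1)$: only the normal connection is perturbed. Then $\cP(b')=-\frac13\partial_1$ is spacelike. The local existence statement at the round sphere in \cite{An} is formulated with no condition on the momentum. This example shows that, for extensions in the sense used here, such a condition cannot be omitted. None of our arguments depends on \cite{An}.
\end{rem}

\end{document}
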